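\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{Stein exhaustions of universal coverings of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal covering of every smooth projective surface is an increasing union of relatively compact locally Stein open sets, and that these can be chosen Stein if the covering contains no compact curve. The last statement fails in dimension three.
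\end{abstract}

\section{Introduction}

The Shafarevich Conjecture predicted that the universal covering of a projective manifold is holomorphically convex. This holds when the fundamental group is linear, see \cite{KR} and \cite{EKPR}, but two counterexamples appeared in 2026. One is a surface whose universal covering contains an infinite Nori string \cite{O2}. The other is a fourfold whose universal covering is not Stein although it has no compact subvariety of positive dimension \cite{O1}. They leave open the case of a surface whose universal covering has no compact curve. Bogomolov and Katzarkov \cite{BKa} suggested that in dimension two infinite chains of compact curves are the only obstruction.

More is known for coverings of 1-convex surfaces. Col\c toiu and Joi\c ta \cite{CJ} showed that such a covering can fail even the discrete disk property. On the other hand, by a theorem of Col\c toiu \cite{Co}, it is always exhausted by strongly pseudoconvex domains.

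Our goal is an exhaustion theorem of this kind for all projective surfaces, with no assumption on the fundamental group. We prove that the universal covering $Y$ is exhausted by relatively compact locally Stein open sets, and by Stein ones when $Y$ has no compact curve. In particular the obstruction found in \cite{O1} cannot occur in dimension two. We also show that it does occur in dimension three.

We do not prove that $Y$ itself is Stein. An increasing union of Stein manifolds need not be Stein \cite{Fo}, and our theorem reduces the conjecture for surfaces without compact curves in $Y$ to the question whether $H^1(Y,{\cal O})$ is separated.

The positive results quoted above obtain plurisubharmonic functions from linear representations. There are infinite projective groups with no such representations \cite{HW}. The main new point here is a construction of plurisubharmonic functions which uses only the growth of the group, and which applies for instance to every infinite group with Kazhdan's property (T).

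\section{Preliminaries}

We denote by $\D$ the unit disk, by $X$ a connected compact K\"ahler surface, by $Y$ its universal covering and by $\Gamma$ its fundamental group. The K\"ahler form of $X$ and its pull-back to $Y$ are both denoted by $\w$. There is a smooth exhaustion function $r\geq 0$ on $Y$ with bounded first and second derivatives \cite{Nap}.

\begin{df}
An open subset $\Omega$ of a complex manifold is locally Stein if every point of the manifold has a neighborhood $U$ such that $U\cap\Omega$ is Stein or empty.
\end{df}

We write psh for plurisubharmonic, and we call $v$ $t\w$-psh if $t\w+dd^cv\geq0$. The Bedford--Taylor calculus of bounded psh functions (integration by parts, convergence along decreasing sequences, Demailly's inequality) is used as in \cite{BT} and \cite{GZ}.

We define $\tr T$ and $\Delta v$ by $T\wedge\w=(\tr T)\w^2$ and $\Delta v=\tr dd^cv$. A Galois covering of a compact manifold has a Green function, tending to $0$ at infinity, unless its group is virtually $\Z^k$ with $k\leq 2$ (see \cite{VSC}). In this case $G\mu$ denotes the Green potential of a measure $\mu\geq 0$, so that $\Delta G\mu=-\mu$. We call $\mu$ the charge of $G\mu$. If $w\leq 0$ is subharmonic, then $-w-G(\Delta w)$ is a nonnegative harmonic function.

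We will need the following facts about bounded potentials and the fine topology, see \cite{Fu}.
\begin{itemize}
\item If $s\geq 0$ is superharmonic and $G\mu\leq s$ holds $\mu$-a.e., then it holds everywhere (domination principle).
\item Two bounded subharmonic functions which agree on a finely open set have the same Laplacian there.
\item $G\mu$ is finely harmonic on finely open sets of $\mu$-measure zero, and finely harmonic functions obey the maximum principle.
\end{itemize}

We will also use the following theorems.

\begin{teo}[\cite{EKPR}]\label{ekpr}
If $X$ is projective and $\rho:\Gamma\to GL_n(\C)$ is a representation, there is a normal subgroup $H\subset\ker\rho$ of $\Gamma$ such that $Y/H$ is holomorphically convex.
\end{teo}

\begin{teo}[\cite{Co}]\label{colt}
Every covering of a 1-convex surface is exhausted by relatively compact strongly pseudoconvex domains.
\end{teo}

\begin{teo}[\cite{El}]\label{elen}
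A relatively compact locally Stein open set is Stein if a neighborhood of its closure carries a continuous strictly psh function.
\end{teo}

\begin{teo}[\cite{St}]\label{base}
Let $f:Y\to\p^1$ be holomorphic and nonconstant. There are a Riemann surface $R$ and a holomorphic surjection $\Phi:Y\to R$ such that the holomorphic maps $h$ from $Y$ to Riemann surfaces with $dh\wedge df=0$ are exactly those that factor holomorphically through $\Phi$.
\end{teo}

\begin{teo}[\cite{Mo}, \cite{KS}]\label{mok}
If $\Gamma$ does not have property (T), there are an isometric action of $\Gamma$ on a real Hilbert space $H$ and a nonconstant equivariant pluriharmonic map $Y\to H$.
\end{teo}

\begin{teo}[\cite{O1}]\label{four}
There are a smooth projective fourfold $X_4$, whose universal covering has no compact subvariety of positive dimension, and an abelian surface $A\subset X_4$ such that the image of $\pi_1(A)$ in $\pi_1(X_4)$ is infinite cyclic.
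\end{teo}

\section{The Results}

Our main result is the following.

\begin{teo}\label{main}
The universal covering $Y$ of a smooth projective surface is an increasing union of relatively compact locally Stein open sets. If $Y$ contains no compact curve, it is an increasing union of Stein open sets.
\end{teo}

By the theorems of Markoe \cite{Ma} and Silva \cite{Sil} on increasing unions of Stein spaces we get:

\begin{cor}
Suppose that $Y$ contains no compact curve. Then $Y$ is Stein if and only if $H^1(Y,{\cal O})$ is separated.
\end{cor}

The core of the proof is the next theorem. Its hypotheses hold whenever $\Gamma$ is infinite and has property (T).

\begin{teo}\label{hyper}
Let $X$ be a compact K\"ahler surface. Suppose that $\Gamma$ has exponential growth and has no homomorphism with infinite image to $\Aut(\D)$ or to $\Aut(\C)$. Then for every compact $K\subset Y$ there is a psh function $u:Y\to[-1,0]$ with $u=-1$ on $K$ and $u\circ\gamma\to0$ in $L^1_{loc}$ as $\gamma\to\infty$ in $\Gamma$.
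\end{teo}

The restriction to surfaces is necessary.

\begin{teo}\label{three}
There is a smooth projective threefold whose universal covering contains no compact subvariety of positive dimension and is not an increasing union of Stein open sets.
\end{teo}

We first describe the idea of the proof. If $u$ is as in Theorem \ref{hyper}, the set $\{u<-\frac12\}$ may be unbounded, but far away it is thin enough to be cut by small holomorphic disks. This already gives a bounded locally Stein neighborhood of $K$.

To find $u$ we take the extremal $t\w$-psh function of a neighborhood of $K$, which has compact support, and we let $t\to0$. If its Monge--Amp\`ere energy stays away from $0$, the limit has the required decay. If the energy tends to $0$, the Hodge index theorem shows that bounded psh functions on $Y$ behave like subharmonic functions on a Riemann surface, and this produces a representation of $\Gamma$.

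Several ingredients have well-known models. Lemma \ref{est} c) is a form of B\l ocki's inequality \cite{Bl}. Lemma \ref{hodge} is an $L^2$ Hodge index inequality in the spirit of \cite{Gr}, and its combination with the Hahn--Banach theorem follows \cite{HL} and \cite{La}. The use of pluriharmonic maps in Step 5 follows \cite{Nap} and \cite{KR}, and the estimate for fibrations was suggested by Yamaguchi's work \cite{Ya}.

\bigskip\noindent
{\bf Step 1.} We show how to cut a locally Stein open set which is thin at infinity.

\begin{lem}\label{cut}
Let $B\subset W\subset Y$ be open, with $B\Subset Y$ and $W$ locally Stein. Suppose that through every point of $W$ outside some compact set there passes a closed embedded holomorphic disk of diameter at most $1$ whose boundary does not meet $W$. Then $B$ is contained in a relatively compact locally Stein open set.
\end{lem}

\begin{proof}
Let $\Omega$ be the interior of the intersection of all locally Stein open sets containing $B$. It contains $B$. It is locally Stein, since in $\C^2$ the interior of an intersection of pseudoconvex open sets is pseudoconvex.

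Let $y\in W$ be far from $B$ and let $D$ be the given disk through $y$. Then $D\cap W$ is a closed complex curve in $W$, so $W\setminus D$ is locally Stein. This set contains $B$ and does not contain $y$. Hence $\Omega$ is bounded.
\end{proof}

\begin{lem}\label{disk}
There is a constant $C$ with the following property. Let $v\leq0$ be psh on the ball of radius $8$ in $\C^2$, with supremum larger than $-\e$ on the unit ball. Then every point $y$ of the unit ball is the center of a linear disk of radius at most $1$ on whose boundary $v\geq-C\e$.
\end{lem}

\begin{proof}
Choose $y'$ in the unit ball with $v(y')>-\e$. Restrict $v$ to a complex line through $y$ and $y'$, with coordinate $\zeta$ centered at $y$. The Riesz formula and Harnack's inequality give
$$v(\zeta)\geq-C_1\e+\int_{|a|<3}\log|\zeta-a|\,d\mu(a)\qquad\text{for }|\zeta|\leq1,$$
where $\mu\geq 0$ has mass at most $C_1\e$. On the circle $|\zeta|=\rho$ we have $\log|\zeta-a|\geq\log|\rho-|a||$. Averaging over $\rho\in[\frac12,1]$ we find a suitable radius.
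\end{proof}

\bigskip\noindent
{\bf Step 2.} We study extremal functions and their energy.

In this step $(M,\w)$ is any connected K\"ahler surface having a smooth exhaustion function $r\geq0$ with $dr$ and $dd^cr$ bounded. By a \emph{test set} we mean a nonempty finite union of relatively compact coordinate balls. For a test set $B$ and $t>0$ we put
$$u_{B,t}=\sup\{v:\ v\text{ is }t\w\text{-psh},\ v\leq0,\ v\leq-1\text{ on }B\}.$$
This function is $t\w$-psh, takes values in $[-1,0]$, and equals $-1$ on $\overline B$.

It has compact support. Indeed, let $\theta:\R\to[-1,0]$ be smooth, equal to $-1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $a$ large, $\theta(r/a)$ is one of the competitors $v$.

As $t$ decreases to $0$, $u_{B,t}$ decreases to a function $u_B$. It is the largest psh function on $M$ which is $\leq0$ everywhere and $\leq-1$ on $B$.

For a bounded $t\w$-psh function $v\leq0$ with compact support we write $S_v=t\w+dd^cv$ and
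$${\cal E}_t(v)=\int(-v)(S_v^2+t\w\wedge S_v+t^2\w^2),\qquad
L_t(v)=\int dv\wedge d^cv\wedge\w+2t\int(-v)\w^2 .$$
For fixed $v$, ${\cal E}_t(v)$ is a quadratic polynomial in $t$ with derivative $3L_t(v)$. If $w\leq v$ are two such functions, integration by parts gives
\begin{equation}\label{mono}
0\leq{\cal E}_t(w)-{\cal E}_t(v)=\int(v-w)(S_v^2+S_v\wedge S_w+S_w^2)\leq3\int(v-w)S_w^2,
\end{equation}
\begin{equation}\label{monoL}
L_t(w)-L_t(v)=\int(v-w)(S_v+S_w)\wedge\w\geq0 .
\end{equation}
We set $E_B(t)={\cal E}_t(u_{B,t})$. By (\ref{mono}) this is the least energy of a compactly supported bounded competitor, and it increases with $B$.

\begin{lem}\label{est}
Let $u=u_{B,t}$, $S=S_u$, and let $\varphi,\psi:M\to[-1,0]$ be psh. Then:

\noindent a) $t^2\Vol\{u<0\}\leq S^2(\overline B)\leq E_B(t)$, where the volume form is $\w^2$;

\noindent b) $\int(-u)S\wedge dd^c\varphi=\int du\wedge d^cu\wedge dd^c\varphi+t\int(-u)\w\wedge dd^c\varphi\leq E_B(t)$;

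\noindent c) $\int u^2\,dd^c\varphi\wedge dd^c\psi\leq2E_B(t)$.
\end{lem}

\begin{proof}
By the usual balayage argument $S^2=0$ on the open set $\{u<0\}\setminus\overline B$. Hence
$$\int_{\{u<0\}}S^2=S^2(\overline B)=\int(-u)S^2\leq E_B(t).$$
Since $u\leq0$, Demailly's inequality gives $S^2\leq t\w\wedge S\leq t^2\w^2$ on $\{u=0\}$. Now a) follows from $\int(S^2-t^2\w^2)=0$.

For b) we have $\int(-u)S\wedge dd^c\varphi=\int(-\varphi)\,dd^cu\wedge S$. The measure $dd^cu\wedge S$ is $\leq0$ on $\{u=0\}$ and $\leq S^2$ on $\{u<0\}$.

The integral in c) equals $\int(-\psi)(-dd^cu^2)\wedge dd^c\varphi$. As $-dd^cu^2\leq2(-u)S$, c) follows from b).
\end{proof}

\begin{lem}\label{der}
The function $E_B$ is locally Lipschitz on $(0,\infty)$, with right derivative $E_B'(t)=3L_t(u_{B,t})\geq0$. If $E_B(0)$ denotes its limit at $0$, then $(dd^cu_B)^2(\overline B)\geq E_B(0)$.
\end{lem}

\begin{proof}
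Write $u_t=u_{B,t}$ and $S_t=t\w+dd^cu_t$, and let $s<t$. The function $\frac st u_t-(1-\frac st)$ is a competitor for $u_s$. Hence $0\leq u_t-u_s\leq\frac{t-s}t$. This difference vanishes on $\overline B\cup\{u_s=0\}$, which carries $S_s^2$. By (\ref{mono}),
$$0\leq{\cal E}_t(u_s)-E_B(t)\leq3(t-s)\int(u_t-u_s)\big(2S_s+(t-s)\w\big)\wedge\w=O((t-s)^2),$$
locally uniformly in $s>0$. Also ${\cal E}_t(u_s)-E_B(s)=3(t-s)L_s(u_s)+O((t-s)^2)$. This proves the first assertion.

From the definitions, $E_B(t)-S_t^2(\overline B)=tL_t(u_t)=\frac t3E_B'(t)$. Since $E_B'$ is integrable near $0$, this tends to $0$ along some sequence $t\to0$. Finally $S_t^2\to(dd^cu_B)^2$ weakly and $\overline B$ is compact.
\end{proof}

\begin{lem}\label{decay}
Let $\Lambda$ be a discrete group acting properly on $M$ by holomorphic isometries. If $E_B(0)>0$, then $u_B\circ\gamma\to0$ in $L^1_{loc}$ as $\gamma\to\infty$ in $\Lambda$.
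\end{lem}

\begin{proof}
By the compactness of families of negative psh functions and the maximum principle, it is enough to show that $\sup_{\gamma\overline B}u_B\to0$. Suppose instead that $\sup_{\gamma\overline B}u_B<-c<0$ for infinitely many $\gamma$.

Fix an integer $m$ and $t>0$. Among these $\gamma$ choose $\gamma_1,\dots,\gamma_m$ so far apart that the functions $u_{B,mt}\circ\gamma_j^{-1}$ have disjoint supports. Put $A=\bigcup\gamma_jB$. Then $u_{A,mt}$ is the sum of these functions, so
$$E_A(mt)=mE_B(mt)\geq mE_B(0).$$

For every $s>0$ the function $w=\sum_j u_{B,s}\circ\gamma_j^{-1}$ is a competitor for $u_{A,ms}$. By (\ref{monoL}) and the Cauchy--Schwarz inequality,
$$L_{ms}(u_{A,ms})\leq L_{ms}(w)\leq m^2L_s(u_{B,s}).$$
Integrating over $0<s<t$ and using Lemma \ref{der}, we get
$$E_A(mt)-E_A(0)\leq m^3\big(E_B(t)-E_B(0)\big).$$

For small $s$ we have $u_{B,s}<-c$ on $\overline A$, by Dini's lemma. So $u_{B,s}/c$ is a competitor for $u_{A,s/c}$, and therefore $E_A(0)\leq c^{-3}E_B(0)$. Altogether
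$$mE_B(0)\leq c^{-3}E_B(0)+m^3\big(E_B(t)-E_B(0)\big).$$
This inequality no longer involves $A$. Letting $t\to0$ we obtain $m\leq c^{-3}$ for every $m$, a contradiction.
\end{proof}

\bigskip\noindent
{\bf Step 3.} We construct strictly psh functions near compact subsets of $Y$.

A real $(1,1)$-form $e$ with $\tr e=0$ is anti-self-dual. Thus $\|e\|^2=-\int e\wedge e$ is, up to a constant factor, its squared $L^2$ norm.

\begin{lem}\label{hodge}
Suppose that $Y$ has a Green function. Let $T\geq0$ be a smooth $(1,1)$-form with compact support and let $g=G(\tr T)$. Then
$$\|T+dd^cg\|^2\leq2\int g\,|dd^cT|.$$
\end{lem}

\begin{proof}
The form $T+dd^cg$ has trace zero. The function $g$ has finite Dirichlet integral and is harmonic outside a compact set. By interior estimates $dd^cg$ is also in $L^2$. As $Y$ is complete, Stokes' theorem gives $\int(dd^cg)^2=0$. Hence $\|T+dd^cg\|^2=-\int T\wedge T-2\int g\,dd^cT$, and $T\wedge T\geq0$.
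\end{proof}

\begin{lem}\label{pot}
Suppose that $Y$ has a Green function. Suppose also that there is a compact set $K_0$ such that every relatively compact open set containing $K_0$ carries a bounded psh function $\varphi$ with $(dd^c\varphi)^2(K_0)>0$. Then every open $V\Subset Y$ carries a psh function $\sigma$ with $dd^c\sigma\geq\w$.
\end{lem}

\begin{proof}
Assume first that $\int T\wedge\w\leq C\sup|dd^cT|$ for all smooth $T\geq0$ with compact support in $V$. The Hahn--Banach theorem then gives a distribution $\sigma$ with $\langle\sigma,dd^cT\rangle\geq\int T\wedge\w$ for all such $T$, and we are done.

Otherwise there are such forms $T_j$ with $\int T_j\wedge\w=1$ and $\sup|dd^cT_j|\to0$. The potentials $g_j=G(\tr T_j)$ are bounded in $L^1_{loc}$, so $\|T_j+dd^cg_j\|\to0$ by Lemma \ref{hodge}. Passing to a subsequence we get a current $T\geq0$ of mass $1$, supported in $\overline V$, with $T=-dd^cg$ and $g=G(\tr T)$. Thus $g$ is positive, is pluriharmonic outside $\overline V$, and tends to $0$ at infinity.

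Choose $c>0$ with $g>3c$ on $\overline V\cup K_0$, and take $\varphi$ as in the statement on a neighborhood of the compact set $\{g\geq c/2\}$. For smooth $\theta\geq0$ with compact support in $(c/2,3c)$, the form $\theta(g)\,dg\wedge d^cg$ is closed, positive and compactly supported. So its product with $dd^c\varphi$ has integral zero, and therefore vanishes.

Now let $\chi\geq0$ be smooth, equal to $0$ on $(0,c]$ and to $1$ on $[2c,\infty]$. Then $dd^c\chi(g)=\chi''(g)\,dg\wedge d^cg$, and
$$\int\chi(g)(dd^c\varphi)^2=\int\varphi\,dd^c\chi(g)\wedge dd^c\varphi=0 .$$
This contradicts $(dd^c\varphi)^2(K_0)>0$.
\end{proof}

\begin{lem}\label{stein}
Suppose that $Y$ contains no compact curve and that the conclusion of Lemma \ref{pot} holds. Then every locally Stein open set $\Omega\Subset Y$ is Stein.
\end{lem}

\begin{proof}
We use Demailly's approximation theorem \cite[Prop.~3.7]{De}, whose proof applies on relatively compact open sets. It gives a strictly psh function $\sigma$ on a neighborhood $V$ of $\overline\Omega$ which is continuous outside an analytic set $Z\subset V$ of dimension at most one and tends to $-\infty$ on $Z$.

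As $Z$ contains no compact curve, it is Stein. By \cite{Si2} it has a neighborhood carrying a smooth strictly psh function $\tau$. For $C$ large, the function equal to $\max(\sigma,\tau-C)$ near $Z$ and to $\sigma$ elsewhere is continuous and strictly psh near $\overline\Omega$. We apply Theorem \ref{elen}.
\end{proof}

\bigskip\noindent
{\bf Step 4.} We prove Theorem \ref{hyper}.

In this step $M=Y$. We begin with a way of producing representations.

\begin{lem}\label{rep}
Let $f:Y\to\p^1$ be holomorphic and nonconstant, with $df\wedge\gamma^*df=0$ for all $\gamma\in\Gamma$, and let $\Phi:Y\to R$ be as in Theorem \ref{base}. Then $R$ is simply connected. If $R\neq\p^1$, in particular if $f$ has no poles, then $\Gamma$ has a homomorphism with infinite image to $\Aut(\D)$ or $\Aut(\C)$.
\end{lem}

\begin{proof}
The map $\Phi$ lifts to the universal covering $\tilde R$ of $R$, and the lift factors through $\Phi$. So $\tilde R\to R$ has a section and $R$ is simply connected. Each $\Phi\circ\gamma$ also factors through $\Phi$, and this defines an action of $\Gamma$ on $R$. It is cocompact because $\Phi$ is onto. If $R$ is not compact, the image of $\Gamma$ in $\Aut(R)$ is therefore infinite.
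\end{proof}

For the rest of this step we assume that $\Gamma$ has exponential growth. In particular $Y$ has a Green function.

\begin{lem}\label{nonconst}
For every test set $B$ we have $\sup_Yu_B=0$.
\end{lem}

\begin{proof}
It is enough to find a nonconstant psh function $\varphi$ with $\sup\varphi=0$, since a large multiple of $\varphi$ is then $\leq u_B$. Suppose that every negative psh function on $Y$ is constant. Put $m_t(\gamma)=-\sup_{\gamma\overline B}u_{B,t}$ and fix a finite symmetric generating set of $\Gamma$.

We claim that for every $\e>0$ there is $C$ such that $m_t(\gamma)\geq Ct$ implies $m_t(\gamma s)\geq e^{-\e}m_t(\gamma)$ for all generators $s$. If not, take counterexamples $(t_j,\gamma_j)$ with $t_j/m_{t_j}(\gamma_j)\to0$. The functions $(u_{B,t_j}\circ\gamma_j)/m_{t_j}(\gamma_j)$ are $\leq0$ and have supremum $-1$ on $\overline B$. A subsequence converges in $L^1_{loc}$ to a psh function, which is constant. By Hartogs' lemma the suprema on $\overline B$ and on $s\overline B$ both tend to this constant. This is a contradiction, and the claim is proved.

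As $m_t(1)=1$, it follows that $u_{B,t}<0$ on $\gamma B$ for all $\gamma$ of word length at most $\e^{-1}\log\frac1{Ct}$. Hence $\Vol\{u_{B,t}<0\}\geq c\,t^{-h/\e}$ for small $t$, where $c>0$, and $h>0$ depends only on the growth of $\Gamma$. For $\e<h/2$ this contradicts Lemma \ref{est} a).
\end{proof}

If $E_B(0)>0$ for one test set, the same holds for all larger ones, and Theorem \ref{hyper} follows from Lemma \ref{decay}. So we assume from now on that
$$E_B(0)=0\quad\text{for every test set }B,$$
and we construct a homomorphism with infinite image from $\Gamma$ to $\Aut(\D)$ or $\Aut(\C)$. By Lemma \ref{est} c),
\begin{equation}\label{null}
dd^c\varphi\wedge dd^c\psi=0\quad\text{for all bounded psh functions $\varphi,\psi$ on }Y.
\end{equation}
Let $\varphi,\psi$ be psh on $Y$ and bounded above. Applying (\ref{null}) to $e^\varphi$ and $e^\psi$, we get
\begin{equation}\label{wedge}
\partial\varphi\wedge\partial\psi=0\quad\text{on every open set where both are pluriharmonic.}
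\end{equation}

\begin{lem}\label{lin}
Let $v,w$ be bounded psh functions on $Y$ and let $\chi\geq0$ be a bounded Borel function on $\R$. Then $-G(\chi(v)\Delta w)$ is a bounded psh function, and its complex Hessian is $\chi(v)\,dd^cw$.
\end{lem}

\begin{proof}
We may assume $-1\leq v,w\leq0$, so that $G(\Delta w)\leq1$. By dominated convergence and a monotone class argument we may also assume that $\chi$ is smooth. Fix a smooth $\eta:\R\to[0,1]$, equal to $1$ on $(-\infty,-\frac34]$ and to $0$ on $[-\frac12,\infty)$. Fix $B$ and $t$, and put $u=u_{B,t}$. Below, $C$ depends only on $\chi$ and $\eta$.

By \cite{BKo}, on a neighborhood $V$ of the support of $u$ there are smooth functions $u_j,v_j,w_j$ decreasing to $u,v,w$, and $\delta_j\to0$, such that $u_j$ is $(t+\delta_j)\w$-psh and $v_j,w_j$ are $\delta_j\w$-psh. The forms
$$T_j=\eta(u_j)\chi(v_j)(dd^cw_j+\delta_j\w)$$
are smooth and positive, and they are supported in the support of $u$. They converge weakly to $T=\eta(u)\chi(v)\,dd^cw$.

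We expand $dd^c(\eta(u_j)\chi(v_j))$ and apply the Cauchy--Schwarz inequality to the mixed terms. The Bedford--Taylor convergence theorem then gives
$$\limsup_j\int|dd^cT_j|\leq C\int(-u)\big(S_u+t\w+du\wedge d^cu+dd^cv+dv\wedge d^cv\big)\wedge dd^cw .$$
The two terms containing $v$ vanish by (\ref{null}), since $2\,dv\wedge d^cv\leq dd^c(v+1)^2$. The others are at most $CE_B(t)$ by Lemma \ref{est} b).

Next we bound $g_j=G(\tr T_j)$. Let $\zeta$ be a cut-off function supported in $V$ and equal to $1$ near the support of $u$. Near that support the functions $G(\zeta\Delta w_j)+w_j$ are harmonic. So they converge uniformly there to $G(\zeta\Delta w)+w$, which is at most $1$. It follows that $g_j\leq C$ on the support of $u$ for large $j$.

Lemma \ref{hodge} now gives, in the limit,
$$\|T+dd^cG(\tr T)\|^2\leq CE_B(t).$$
Let $B$ exhaust $Y$, and choose $t$ depending on $B$ so that $E_B(t)\to0$. As $\eta(u)=1$ on $B$, dominated convergence gives $\chi(v)\,dd^cw+dd^cG(\chi(v)\Delta w)=0$.
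\end{proof}

The lemma can be iterated, so $\chi(v)$ may be replaced by a finite product $\prod\chi_i(v_i)$.

For a connected test set $B$, consider the bounded psh functions on $Y$ that are pluriharmonic on $B$. Let ${\cal H}(B)$ be the real vector space spanned by their restrictions to $B$, and let $d(B)=\dim{\cal H}(B)/\R$. If $B\subset B'$, the restriction ${\cal H}(B')\to{\cal H}(B)$ is injective. So one of the following three cases occurs.

\medskip\noindent
$\bullet$ \emph{$d(B)$ is finite, nonzero and independent of $B$ for all large $B$.}

The restriction maps are then eventually bijective. We obtain a nonconstant pluriharmonic function $h$ on $Y$ whose restriction to every $B$ belongs to ${\cal H}(B)$. Write $h=\operatorname{Re}f$ with $f$ holomorphic. By (\ref{wedge}) we have $df\wedge\gamma^*df=0$ for all $\gamma$, and Lemma \ref{rep} applies.

\medskip\noindent
$\bullet$ \emph{$d(B)=\infty$ for all $B$.}

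Let $B_1\subset B_2\subset\cdots$ be connected test sets exhausting $Y$. Choose psh functions $h_j,h_j':Y\to[-1,0]$ which on $B_j$ are pluriharmonic and linearly independent modulo constants. Then $dh_j\wedge dh_j'\not\equiv0$ on $B_j$. Hence, except for countably many values, the level sets of $(h_j,h_j')$ in $B_j$ are real analytic sets of dimension at most two.

Let $\Xi=(h_j,h_j')_{j\geq1}$, a map from $Y$ to an infinite cube, and let $\varphi=e^{h_1}$. For a Borel subset $Q$ of the cube put
$$g_Q=G(1_{\Xi^{-1}(Q)}\Delta\varphi),\qquad m(Q)=\int_{B_1\cap\Xi^{-1}(Q)}\Delta\varphi\,\w^2,\qquad \nu(Q)=\int_{B_1}g_Q\,\w^2 .$$
Then $m$ and $\nu$ are finite measures and $0\neq m\leq C\nu$.

Let $Q_n(\xi)$ be the dyadic box of side $2^{-n}$ in the first $n$ coordinates which contains $\xi$. By the martingale convergence theorem, $m(Q_n(\xi))/\nu(Q_n(\xi))$ has a positive limit for $m$-almost every $\xi$. Since $\Delta\varphi$ is smooth on $B_1$, we can choose such a $\xi$ which avoids the exceptional values for every $j$.

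By Lemma \ref{lin} the functions $-g_{Q_n(\xi)}/\nu(Q_n(\xi))$ are psh and negative. They have integral $-1$ on $B_1$, so a subsequence converges in $L^1_{loc}$ to a negative psh function $\psi$. The current $dd^c\psi$ has positive mass on $\overline{B_1}$. On $B_j$ it is supported by a real analytic set of dimension at most two. On such a set a positive closed current is carried by the points where its Lelong number is positive. By Siu's theorem \cite{Si1}, $dd^c\psi$ is thus a nonzero locally finite sum of curves with positive coefficients.

It follows that $\beta=\partial\psi$ is a closed meromorphic 1-form with simple poles and positive residues. By (\ref{wedge}), $\gamma^*\beta=f_\gamma\beta$ with $f_\gamma$ meromorphic, and $df_\gamma\wedge\beta=0$. We normalize $\sup\psi=0$.

Suppose that all $f_\gamma$ are constant. Then $\psi\circ\gamma=f_\gamma\psi$, and $\gamma\mapsto f_\gamma$ is a homomorphism to $\R_{>0}\subset\Aut(\C)$. It is nontrivial, because a psh function on $X$ is constant.

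Suppose now that some $f=f_\gamma$ is nonconstant. By (\ref{wedge}), $\beta\wedge\partial h_j=0$ on $B_j$. So a meromorphic function $F$ with $dF\wedge\beta=0$ has its level curves inside the level curves of the local holomorphic primitives of $\partial h_j$. Hence $F$ has no point of indeterminacy. In particular $f$ is a holomorphic map to $\p^1$, and it satisfies the hypothesis of Lemma \ref{rep}.

If $R=\p^1$, the same remark shows that $\beta/d\Phi$ factors through $\Phi$. Then $\beta$ is the pull-back of a meromorphic form on $\p^1$ with simple poles and positive residues, which contradicts the residue theorem. So $R\neq\p^1$ and Lemma \ref{rep} gives the required homomorphism.

\medskip\noindent
$\bullet$ \emph{$d(B)=0$ for some $B$.}

We enlarge $B$ so that its translates cover $Y$. Let $A$ be a connected test set containing a translate of $B$, and let $v=u_A$. Choose $c\in(-1,0)$ such that $\{v=c\}$ has $\Delta v$-measure zero, and put $W=\{v<c\}$.

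The set $W$ is connected. Otherwise we could replace $v$ by $c$ on a component not containing $A$, and get a larger competitor. As a harmonic psh function is pluriharmonic and $d(B)=0$, we obtain:

\smallskip\noindent
$(*)$ \emph{A bounded psh function on $Y$ which is harmonic on $W$ is constant on $W$, hence on the fine closure of $W$.}
\smallskip

By Lemma \ref{lin} the function $v+G(\Delta v)$ is pluriharmonic. It is constant by $(*)$, and it is zero by Lemma \ref{nonconst}. So $-v$ is a potential, and the same is true of $q_A=-\max(v,c)$. The charge of $q_A$ is $\mu+\nu$, where $\nu=1_{\{v>c\}}\Delta v$ and $\mu$ is carried by $\{v=c\}$.

We have $\mu\neq0$. Otherwise $\max(v,c)-v$ would be a nonzero potential vanishing on the nonempty set $\{v>c\}$. Moreover $\mu$ is carried by the fine closure of $W$, since $\max(v,c)=v$ on the fine interior of $\{v\geq c\}$.

We claim that $\nu=0$. By Lemma \ref{lin} and $(*)$ there is a constant $b\geq0$ with $G\nu=b\,G\mu$ on the fine closure of $W$. The domination principle gives $G\nu\geq b\,G\mu$ everywhere. On the other hand $v+G\nu-b\,G\mu$ is psh by Lemma \ref{lin}, is negative, and equals $-1$ on $A$. So it is $\leq v$. Hence $\nu=b\mu$, which forces $\nu=0$.

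Thus $q_A=G\mu$. Since $c$ can be taken close to $-1$, we also see that $\Delta u_A$ is carried by $\{u_A=-1\}$.

Let $w$ be a bounded psh function and $\chi\geq0$ a bounded Borel function. By Lemma \ref{lin} and $(*)$, $G(\chi(w)\mu)=k\,G\mu$ holds $\mu$-a.e.\ for some constant $k$. By the domination principle it holds everywhere, so $\chi(w)=k$ $\mu$-a.e. This proves:

\smallskip\noindent
$(**)$ \emph{Every bounded psh function on $Y$ is constant $\mu$-almost everywhere.}
\smallskip

Suppose now that $\gamma B\subset A$, and put $q=-u_{\gamma B}$. This is a potential whose charge is carried by $\{q=1\}\subset\{v=-1\}$. By $(**)$ there is $k>0$ with $q=k|c|$ $\mu$-a.e. We claim that
\begin{equation}\label{prop}
q=k\,q_A\quad\text{on }\{v>c\}.
\end{equation}
The set $O=\{q\neq k|c|\}$ is finely open and $\mu(O)=0$, so $q_A$ is finely harmonic on $O$. At a point of $O\cap\{v=c\}$ the function $q_A$ attains its maximum $|c|$. It is therefore constant on a fine neighborhood of that point, and the point is not in the fine closure of $\{v>c\}$. So (\ref{prop}) holds on the fine boundary of $\{v>c\}$. Both sides are bounded potentials, finely harmonic on $\{v>c\}$, and (\ref{prop}) follows from the maximum principle.

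The sets $\{u_A>c\}$ are nonempty, and they decrease when $A$ and $c$ increase. They generate a $\Gamma$-invariant filter. By (\ref{prop}), for every $\gamma$ there is a unique $\lambda(\gamma)>0$ such that $u_{\gamma B}=\lambda(\gamma)u_B$ on some set of this filter. As $u_{\gamma B}=u_B\circ\gamma^{-1}$, the map $\lambda:\Gamma\to\R_{>0}$ is a homomorphism.

To see that $\lambda$ is nontrivial, take $A=B$ and choose $\gamma$ with $\mu(\gamma B)>0$. By $(**)$ we have $u_{\gamma B}=-1$ $\mu$-a.e. The domination principle gives $-u_{\gamma B}\geq q_B/|c|$. Since $q_B=-u_B$ on $\{u_B>c\}$, we get $\lambda(\gamma)\geq1/|c|>1$.

\medskip
This completes the proof of Theorem \ref{hyper}. We have shown in fact that, under its hypotheses, $E_B(0)>0$ for all large $B$.

\bigskip\noindent
{\bf Step 5.} We prove Theorem \ref{main}.

Let $X$ be projective. We may assume that $\Gamma$ is infinite, and we may replace $X$ by a finite unramified covering. We must show that every test set $B$ lies in a relatively compact locally Stein open set, which can be chosen Stein if $Y$ has no compact curve.

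\medskip\noindent
$\bullet$ \emph{$\Gamma$ has exponential growth and no linear representation with infinite image.}

After enlarging $B$ we have $E_B(0)>0$ and $u_B\circ\gamma\to0$ in $L^1_{loc}$. We apply Lemma \ref{disk} in finitely many small charts and their translates. It shows that $W=\{u_B<-\frac12\}$ satisfies the hypothesis of Lemma \ref{cut}. By Lemma \ref{der} we have $(dd^cu_B)^2(\overline B)>0$, so Lemmas \ref{pot} and \ref{stein} apply.

\medskip\noindent
$\bullet$ \emph{$\Gamma$ has subexponential growth and no linear representation with infinite image.}

The group $\Gamma$ is infinite and amenable, so it does not have property (T). Let $h:Y\to H$ be as in Theorem \ref{mok}, with components $h_k$ in an orthonormal basis. The form $\alpha=dd^c|h|^2=2\sum dh_k\wedge d^ch_k$ is semipositive and descends to $X$.

If $\alpha^2\equiv0$, then $\partial h_k\wedge\partial h_l=0$ for all $k,l$. Lemma \ref{rep}, applied to a nonconstant holomorphic function with real part $h_k$, gives a representation with infinite image, which is excluded. So $\int_X\alpha^2>0$.

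By \cite[Theorem 2.12]{DP} there are a quasi-psh function $\psi$ on $X$ and $\e>0$ with $\alpha+dd^c\psi\geq2\e\w$. For small $\delta>0$ the function $\varphi=|h|^2+\psi+\delta r$ satisfies $dd^c\varphi\geq\e\w$ on $Y$.

We apply Lemma \ref{disk} to $\psi$ plus local potentials of $\alpha$. It gives a constant $C$ such that through every point of $Y$ there passes a small disk with $\psi\geq-C$ on its boundary. Since $r$ is an exhaustion, every sublevel set $W=\{\varphi<c\}$ containing $B$ satisfies the hypothesis of Lemma \ref{cut}. Lemma \ref{stein} applies with $\sigma=\varphi/\e$.

\medskip\noindent
$\bullet$ \emph{$\Gamma$ has a linear representation with infinite image.}

By Theorem \ref{ekpr}, $X$ has an infinite holomorphically convex Galois covering $Y_1$. Suppose first that its Remmert reduction has dimension two. Then $Y_1$ is exhausted by 1-convex domains. Theorem \ref{colt}, applied to the components of their preimages in $Y$, shows that $B$ lies in a relatively compact strongly pseudoconvex domain. Such a domain is Stein if it contains no compact curve.

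So we may assume that for every finite covering of $X$ and every representation with infinite image, the Remmert reduction has dimension one. The reduction of $Y_1$ then descends to a fibration $X\to C$ onto a curve with infinite orbifold fundamental group. After a finite covering, $C$ has positive genus and there are no multiple fibers. We get an exact sequence
$$1\to N\to\Gamma\to\pi_1(C)\to1,$$
where $N$ is the image of the fundamental group of a smooth fiber. We also get a map $\Phi:Y\to\tilde C$ with connected fibers such that $Y/N\to\tilde C$ is proper. Here $\tilde C$ is $\D$ or $\C$. If $N$ is finite, then $Y$ has compact curves and we take the preimages of large disks. We assume that $N$ is infinite.

We claim that $N$ is not virtually abelian. Otherwise, since an extension of $\pi_1(C)$ by a finite group is virtually a surface group, we may assume after a further finite covering that $N=\Z^k$. Put $V=N\otimes\Q$. By Poincar\'e duality, $H^2(\pi_1(C),V)$ is the space of coinvariants of $V$.

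If this space is zero, then $\Gamma$ embeds in $V\rtimes\pi_1(C)$. If it is not, $\Gamma$ maps onto a central extension of $\pi_1(C)$ by $\Z$. This extension maps, injectively on $\Z$, either to $\Z$ or to the rational Heisenberg group. In both cases $\Gamma$ has a linear representation that is infinite on $N$. We add to it a faithful representation of $\pi_1(C)$. Then the general fiber of any fibration of $X$ has infinite image under the sum. So the corresponding Remmert reduction has dimension two, contrary to our assumption. The claim is proved.

It follows that $Y$ and the smooth fibers of $\Phi$ have Green functions. Let $D\Subset\tilde C$ be a disk containing $\Phi(\overline B)$, identified with $\D$. We apply Step 2 to $M=\Phi^{-1}(D)$, with the $N$-invariant K\"ahler form and the exhaustion function
$$\w-dd^c\log(1-|\Phi|^2),\qquad r-\log(1-|\Phi|^2).$$
Lemma \ref{est} b), with $\varphi=|\Phi|^2-1$, gives
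$$\int du_{B,t}\wedge d^cu_{B,t}\wedge dd^c|\Phi|^2\leq E_B(t).$$
The left-hand side is, up to a constant, the integral over $D$ of the Dirichlet integrals of $u_{B,t}$ on the fibers.

Over a small disk of regular values in $\Phi(B)$ the fibers are uniformly bi-Lipschitz to one another. On each of them $u_{B,t}$ has compact support and equals $-1$ on a disk of fixed size. As these fibers have Green functions, the Dirichlet integrals are bounded below by a positive constant independent of $t$. Hence $E_B(0)>0$, and by Lemma \ref{decay} we have $u_B\circ\gamma\to0$ in $L^1_{loc}(M)$ as $\gamma\to\infty$ in $N$.

A large multiple of $|\Phi|^2-1$ is $\leq u_B$. So $W=\{u_B<-\frac12\}$ lies over a compact subset of $D$, above which $N$ acts cocompactly. In particular $W$ is locally Stein in $Y$, and by Lemma \ref{disk} it satisfies the hypothesis of Lemma \ref{cut}.

Finally, Lemma \ref{der} gives $(dd^cu_B)^2(\overline B)>0$ for every choice of $D$. As $D$ can be arbitrarily large, Lemmas \ref{pot} and \ref{stein} apply. Theorem \ref{main} is proved.

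\bigskip\noindent
{\bf Step 6.} We prove Theorem \ref{three}.

Let $A\subset X_4$ be as in Theorem \ref{four} and let $X_4'$ be the blow-up of $X_4$ along $A$. Its exceptional divisor $P$ is a $\p^1$-bundle over $A$. Let $L$ be very ample on $X_4'$ and let $X_3$ be a general member of $|2L|$. Both $X_3$ and $Z=X_3\cap P$ are smooth. By the Lefschetz theorem, $\pi_1(X_3)=\pi_1(X_4)$ and $\pi_1(Z)=\pi_1(A)$.

Containing a given fiber of $P\to A$ imposes at least three conditions on a member of $|2L|$. The fibers form a two-dimensional family, so $X_3$ contains none of them. Hence $X_3\to X_4$ is finite, and the universal covering $Y_3$ of $X_3$ has no compact subvariety of positive dimension.

A component $\tilde Z$ of the preimage of $Z$ is a closed complex surface in $Y_3$ and an infinite cyclic covering of $Z$. It has two ends, so $H_3(\tilde Z,\Z)\neq0$. A Stein surface has $H_3=0$ by \cite{AF}, and so does an increasing union of Stein surfaces. Therefore $Y_3$ is not an increasing union of Stein open sets.

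\end{document}
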